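\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\uu}{\mathbf u}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Languages invariant under a group of symmetries:\\
counting palindromes by first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelantov\'a and Starosta proved that if the language of an infinite word is
closed under a finite group $G$ of morphisms and antimorphisms, then the number
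of its generalized palindromes of lengths $n$ and $n+1$ is at most
$\CC(n+1)-\CC(n)+\#G$. Here $\CC$ is the factor complexity, and every factor of
length $n$ is assumed to contain all letters. We give a short proof which
consists in counting two sets of factors. It needs no graphs, no special
factors and no separate treatment of periodic words. When each palindrome is
counted once, the proof works for every $n$. It therefore also gives their
inequality for two commuting antimorphisms and answers one of their questions.

\medskip
\noindent\emph{Keywords:} palindromic complexity, factor complexity,
antimorphisms, symmetries

\noindent\emph{MSC:} 68R15
\end{abstract}

\section{Introduction}

The palindromes of a word can be bounded in terms of its length or in terms of
the number of its factors. A bound of the first kind was found by Droubay,
Justin and Pirillo \cite{DJP}. A bound of the second kind is due to Bal\'a\v zi,
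Mas\'akov\'a and Pelantov\'a \cite{BMP}: if the language of an infinite word is
closed under reversal, then its palindromic complexity $\PP$ and the increment
$\Delta\CC$ of its factor complexity satisfy
\begin{equation}\label{eq:BMP}
\Delta\CC(n)+2\ \geq\ \PP(n)+\PP(n+1).
\end{equation}
Pelantov\'a and Starosta \cite{PS1} replaced the reversal by a finite group $G$
of morphisms and antimorphisms. Their main result \cite[Theorem~22]{PS1}, which
underlies the notion of a $G$-rich word, is the inequality
\begin{equation}\label{eq:PS}
\Delta\CC(n)+\#G\ \geq\ \sum_{\Theta\in G^{(2)}}
\bigl(\PP_\Theta(n)+\PP_\Theta(n+1)\bigr),
\end{equation}
where $G^{(2)}$ is the set of involutive antimorphisms in $G$ and $\PP_\Theta$
counts the factors fixed by $\Theta$. It holds as soon as every factor of length
$n$ contains all letters.

The proof in \cite{PS1} builds a graph on the classes of special factors. It
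sorts the vertices by class size, estimates loops and other edges separately,
and relates the number of edges to $\Delta\CC$ through left extensions. When the
graph is empty, it uses a structural result on periodic words instead. A second
proof of the same type, with more cases, handles two commuting antimorphisms at
all lengths \cite[Theorem~9]{PS1}. We know of no other proof of \eqref{eq:PS};
the later articles \cite{Ba,PS2} quote it from \cite{PS1}.

In this article we obtain both theorems from one direct count, see
Theorem~\ref{thm:main}. We label each factor of length $n$ by the first position
at which one of its images under $G$ occurs. The two ends of a palindrome of
length $n+1$ carry the same label, whereas every new label produces factors
whose ends carry different labels. No class size has to be computed, and for
this reason the count is valid for every $n$. An inequality with this property
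was asked for in Problem~4 of \cite[Section~7]{PS1}.

Several ideas in the argument have earlier sources. Counting by first
occurrences is the method of \cite{DJP}. The principle that non-palindromic
factors are needed to pass from one class to another comes from \cite{BMP,PS1}.
A graph on all classes of factors, special or not, is used for the reversal in
\cite{ACLSS} and in \cite{LS}, where its loops are identified with palindromes.
The closest recent work is by Bla\v zek, Dvo\v r\'akov\'a and Pelantov\'a
\cite{BDP}. They deduce from the connectedness of this graph, for any $G$, that
the number of classes drops by at most one from length $n$ to length $n+1$. On
the binary alphabet they also express this number through $\CC$ and
$\PP_\Theta$, and they quote \eqref{eq:PS} from \cite{PS1}. Our labels take over
the role that connectedness plays in these works.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:group} contains the
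whole proof of \eqref{eq:PS}, which relies on no cited result, and describes the
case of equality. Section~\ref{sec:two} treats two antimorphisms. Examples and
a question close the article. The theorem on overlapping factors which motivates
the group setting in \cite{PS1} is independent of \eqref{eq:PS} and is not
treated here.

\section{Preliminaries}\label{sec:prel}

Let $\A$ be a finite alphabet and $\A^*$ the monoid of finite words over $\A$.
We put $\N=\{0,1,2,\ldots\}$. As is implicit in \cite{PS1}, the alphabet has at
least two letters; otherwise the reversal would be the identity.

\subsection{Symmetries and palindromes}

A mapping $g:\A^*\to\A^*$ is a \emph{morphism} if $g(vw)=g(v)g(w)$ for all
$v,w$, and an \emph{antimorphism} if $g(vw)=g(w)g(v)$ for all $v,w$. The
\emph{reversal} $R$ is the antimorphism fixing every letter.

Throughout, $G$ is a finite group of morphisms and antimorphisms under
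composition, with neutral element $\Id$, containing at least one antimorphism.
Its elements are bijections, so they erase no letter and shorten no word. The
same holds for their inverses, hence they preserve length and permute the
letters. Since $\#\A\geq 2$, no element of $G$ is both a morphism and an
antimorphism. The set of antimorphisms $\Theta\in G$ with $\Theta^2=\Id$ is
denoted by $G^{(2)}$.

A word fixed by an antimorphism $\Theta$ is a \emph{$\Theta$-palindrome}. A word
fixed by at least one antimorphism of $G$ is a \emph{$G$-palindrome}. The
\emph{class} of a word $w$ is $\{g(w)\mid g\in G\}$.

\subsection{Complexity functions}

Let $\uu=u_0u_1u_2\cdots$ be an infinite word over $\A$. Its \emph{factors} of
length $n$ are the words $u_i\cdots u_{i+n-1}$ with $i\in\N$, and they form the
set $\LL_n(\uu)$. The language of $\uu$ is \emph{closed under $G$} if $g(w)$ is
a factor for every factor $w$ and every $g\in G$. We write
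\[
\CC(n)=\#\LL_n(\uu)\qquad\text{and}\qquad\Delta\CC(n)=\CC(n+1)-\CC(n).
\]
The numbers of $\Theta$-palindromes and of $G$-palindromes in $\LL_n(\uu)$ are
denoted by $\PP_\Theta(n)$ and $\PP_G(n)$, respectively.

\section{Words with language closed under a group}\label{sec:group}

\begin{thm}\label{thm:main}
If the language of an infinite word $\uu$ is closed under $G$, then
\[
\Delta\CC(n)+\#G\ \geq\ \PP_G(n)+\PP_G(n+1)\qquad\text{for all } n\in\N.
\]
\end{thm}

\begin{proof}
Fix $n$ and put $w_i=u_i\cdots u_{i+n-1}$. For $w\in\LL_n(\uu)$, let $t(w)$ be
the least $i$ such that $w_i$ lies in the class of $w$. Thus $t$ is constant on
classes.

Consider a factor of length $n+1$ with prefix $p$ and suffix $s$ of length $n$.
Call it \emph{rising} if $t(p)<t(s)$ and \emph{falling} if $t(p)>t(s)$. A
morphism of $G$ preserves both properties. An antimorphism of $G$ exchanges
them, because it sends prefixes to suffixes and suffixes to prefixes. Hence a
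$G$-palindrome is neither rising nor falling, and the two subsets
\begin{align*}
X&=\{\text{suffixes of rising factors}\}\cup
   \{\varphi(w_0)\mid \varphi\in G\text{ a morphism}\},\\
Y&=\{\text{prefixes of falling factors}\}\cup
   \{\Theta(w_0)\mid \Theta\in G\text{ an antimorphism}\}
\end{align*}
of $\LL_n(\uu)$ satisfy
\begin{equation}\label{eq:upper}
\#X+\#Y\ \leq\ \CC(n+1)-\PP_G(n+1)+\#G.
\end{equation}

Every class in $\LL_n(\uu)$ meets $X$. Indeed, let $i$ be the value of $t$ on
the class, so that $w_i$ belongs to it. If $i=0$, then $w_i=\Id(w_0)\in X$. If
$i>0$, then $t(w_{i-1})\leq i-1<t(w_i)$, so $u_{i-1}w_i$ is rising and again
$w_i\in X$.

The morphisms of $G$ preserve $X$ and $Y$, and the antimorphisms exchange them.
So every factor of length $n$ lies in $X\cup Y$, and every $G$-palindrome among
them lies in $X\cap Y$. Therefore
\begin{equation}\label{eq:lower}
\#X+\#Y\ =\ \#(X\cup Y)+\#(X\cap Y)\ \geq\ \CC(n)+\PP_G(n).
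\end{equation}
The theorem follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

We now deduce Theorem~22 of \cite{PS1}, together with its version under the
weaker hypothesis of \cite[Remark~24]{PS1}.

\begin{corollary}\label{cor:PS}
Let the language of $\uu$ be closed under $G$, and let $N\in\N$. Suppose that
every factor of length at least $N$ contains all letters of $\A$, or merely that
no two distinct antimorphisms of $G$ agree on a factor of length at least $N$.
Then \eqref{eq:PS} holds for all $n\geq N$.
\end{corollary}

\begin{proof}
Two antimorphisms of $G$ which agree on a word agree on each of its letters, so
the first hypothesis implies the second. By the second, a $G$-palindromic factor
of length $m\geq N$ is fixed by exactly one antimorphism $\Theta\in G$. It is
also fixed by $\Theta^{-1}$, so $\Theta\in G^{(2)}$. Thus
$\PP_G(m)=\sum_{\Theta\in G^{(2)}}\PP_\Theta(m)$, and Theorem~\ref{thm:main}
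gives \eqref{eq:PS}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} applies without change to a finite word of
length at least $n+1$ whose set of factors of length $n+1$, and hence of length
$n$, is closed under $G$. For $G=\{\Id,R\}$ this is a result of Rukavicka
\cite{Ru}.
\end{remark}

Equality in \eqref{eq:PS} serves in \cite{PS1} as a test of $G$-richness. It can
also be described by first occurrences. We keep the notation $w_i$ and $t$.

\begin{proposition}\label{prop:eq}
Under the hypotheses of Corollary~\ref{cor:PS}, let $n\geq N$. Let $d$ be the
number of classes in $\LL_{n+1}(\uu)$ which contain no $G$-palindrome and no word
$u_{i-1}w_i$ with $t(w_i)=i>0$. Then the two sides of \eqref{eq:PS} differ by
$d\cdot\#G$.
\end{proposition}

\begin{proof}
Let $w$ be a factor of length at least $N$. If a morphism $\varphi\in G$ fixes
$w$, then $\Theta\varphi$ and $\Theta$ agree on $w$ for any antimorphism
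$\Theta\in G$, so $\varphi=\Id$. Moreover, at most one antimorphism of $G$ fixes
$w$, and if $\Theta$ does, then $g\Theta g^{-1}$ fixes $g(w)$. The class of $w$
therefore consists either of $\frac12\#G$ words which are all $G$-palindromes, or
of $\#G$ words none of which is.

Let $k$ be the number of classes in $\LL_n(\uu)$, and $q$ the number of classes
in $\LL_{n+1}(\uu)$ without $G$-palindromes. Then
\[
\CC(n)+\PP_G(n)=k\cdot\#G\qquad\text{and}\qquad
\CC(n+1)-\PP_G(n+1)=q\cdot\#G,
\]
so the two sides of \eqref{eq:PS} differ by $(q-k+1)\cdot\#G$. The $k-1$ words
$u_{i-1}w_i$ with $t(w_i)=i>0$ are rising, so they are not $G$-palindromes. They
lie in distinct classes, because the larger of the values of $t$ at the two ends
is invariant under $G$ and equals $i$. Hence $d=q-k+1$.
\end{proof}

\section{Words with language closed under two commuting antimorphisms}
\label{sec:two}

Since Theorem~\ref{thm:main} covers short factors, Theorem~9 of \cite{PS1} needs
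no argument of its own.

\begin{corollary}
Let the language of $\uu$ be closed under two distinct commuting involutive
antimorphisms $\Theta_1$ and $\Theta_2$, and let $\PP_{\Theta_1,\Theta_2}(m)$
count the factors of length $m$ fixed by both. Then, for all $n\in\N$,
\[
\Delta\CC(n)+4\ \geq\ \sum_{m=n}^{n+1}
\bigl(\PP_{\Theta_1}(m)+\PP_{\Theta_2}(m)-\PP_{\Theta_1,\Theta_2}(m)\bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $G=\{\Id,\Theta_1,\Theta_2,\Theta_1\Theta_2\}$.
The antimorphisms of $G$ are $\Theta_1$ and $\Theta_2$, so the summand equals
$\PP_G(m)$.
\end{proof}

\section{Examples}

The first example follows the proof of Theorem~\ref{thm:main} in a case where
equality is known from \cite{PS1}.

\begin{example}
The language of the Thue--Morse word $0110100110010110\cdots$ is closed under
$G=\{\Id,R,E,RE\}$, where $E$ is the antimorphism exchanging $0$ and $1$. Take
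$n=3$. The label $t$ equals $0$ on $\{011,110,100,001\}$ and $2$ on
$\{101,010\}$. The rising factors are $1101$ and $0010$, and the falling ones are
$1011$ and $0100$. Hence
\[
X=\{101,010,011,100\}\qquad\text{and}\qquad Y=\{101,010,110,001\}.
\]
The other factors of length $4$ are the $G$-palindromes $0110$, $1001$, $0101$,
$1010$, $0011$ and $1100$. So \eqref{eq:upper} reads $8\leq 10-6+4$ and
\eqref{eq:lower} reads $8\geq 6+2$.
\end{example}

The second example shows that \eqref{eq:PS} itself can fail for small $n$. Its
right side must therefore be changed in any statement covering all lengths.

\begin{example}
Let $p=001100$ and $\uu=(p2p3)^\omega$. Let $\Theta$ be the antimorphism which
fixes $0$ and $1$ and exchanges $2$ and $3$. Both $R(p2p3)=3p2p$ and
$\Theta(p2p3)=2p3p$ are cyclic shifts of the period, so the language is closed
under $G=\{\Id,R,\Theta,R\Theta\}$. We have
\[
\LL_2(\uu)=\{00,11,01,10,02,20,03,30\},
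\]
and thus $\Delta\CC(1)+\#G=8$. For $n=1$ the right side of \eqref{eq:PS} is
\[
\PP_R(1)+\PP_R(2)+\PP_\Theta(1)+\PP_\Theta(2)=4+2+2+2=10,
\]
because $0$, $1$, $00$ and $11$ are counted twice. On the other hand,
$\PP_G(1)+\PP_G(2)=6$.
\end{example}

\section{An open problem}

For a language closed under reversal, the differences between the two sides of
\eqref{eq:BMP}, summed over all $n$, give twice the palindromic defect. This was
conjectured by Brlek and Reutenauer and proved in \cite{BPS}. For a general
group, Theorem~\ref{thm:main} provides a non-negative difference at every
length, and Proposition~\ref{prop:eq} interprets it for $n\geq N$. We have not
investigated how the terms with $n<N$ should be corrected for the sum to
determine the $G$-defect introduced in \cite{PS2}.

\begin{thebibliography}{99}

\bibitem{ACLSS}
J.-P. Allouche, J.~M. Campbell, S.~Li, J.~Shallit, M.~Stipulanti,
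The reflection complexity of sequences over finite alphabets,
arXiv:2406.09302.

\bibitem{BMP}
P.~Bal\'a\v zi, Z.~Mas\'akov\'a, E.~Pelantov\'a,
Factor versus palindromic complexity of uniformly recurrent infinite words,
Theoret. Comput. Sci. 380 (2007) 266--275.

\bibitem{Ba}
L.~Balkov\'a,
Factor frequencies in languages invariant under symmetries preserving factor
frequencies, Integers 12 (2012) A36; arXiv:1107.0471.

\bibitem{BPS}
L.~Balkov\'a, E.~Pelantov\'a, \v S.~Starosta,
Proof of the Brlek--Reutenauer conjecture,
Theoret. Comput. Sci. 475 (2013) 120--125; arXiv:1208.2505.

\bibitem{BDP}
A.~Bla\v zek, L.~Dvo\v r\'akov\'a, E.~Pelantov\'a,
Generalized reflection complexity, arXiv:2610.14637 (2026).

\bibitem{DJP}
X.~Droubay, J.~Justin, G.~Pirillo,
Episturmian words and some constructions of de Luca and Rauzy,
Theoret. Comput. Sci. 255 (2001) 539--553.

\bibitem{LS}
S.~Li, Y.~Song,
A graph-theoretic method for pattern-counting problems in words~II,
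arXiv:2612.19871 (2026).

\bibitem{PS1}
E.~Pelantov\'a, \v S.~Starosta,
Languages invariant under more symmetries: overlapping factors versus
palindromic richness, Discrete Math. 313 (2013) 2432--2445; arXiv:1103.4051.
Statement numbers refer to the arXiv text.

\bibitem{PS2}
E.~Pelantov\'a, \v S.~Starosta,
Palindromic richness for languages invariant under more symmetries,
Theoret. Comput. Sci. 518 (2014) 42--63; arXiv:1108.3042.

\bibitem{Ru}
J.~Rukavicka,
Upper bound for palindromic and factor complexity of rich words,
RAIRO Theor. Inform. Appl. 55 (2021), article~1.

\end{thebibliography}

\end{document}
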